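\documentclass[12pt]{article}
\usepackage{amsmath}

\def\slash#1{#1 \hskip-0.45em /}
\def\nm{\slash n_-}
\def\np{\slash n_+}
\def\pp{|\vec p\,'|}
\def\tr{{\rm tr}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vskip 2.4cm
\begin{center}
\boldmath
{\Large\bf Power corrections to the symmetry relations for\\[0.3cm]
heavy-to-light $B$ meson form factors at large recoil}
\unboldmath
\end{center}
\vskip 2.4cm

\begin{abstract}
\noindent
The relations between the form factors for $B$ decay into an energetic
light meson are known to high order in the strong coupling, but only at
leading power in $1/m_b$. We show that three of the seven relations can be
extended to order $1/m_b$ without introducing a new soft form factor. Up to
hard loop effects, their power correction has no endpoint contribution and
factorises into distribution amplitudes of twist 2 and 3. We compute it to
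first order in $\alpha_s$, including three-particle Fock states. The error
of these relations is thereby reduced from order $\Lambda_{\rm QCD}/m_b$ to
order $\alpha_s\Lambda_{\rm QCD}/m_b$ and $\Lambda_{\rm QCD}^2/m_b^2$. As
an application we eliminate one of the two form factors from the
helicity-suppressed amplitude in $B\to V\ell^+\ell^-$.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

Ten form factors describe the transition of a $B$ meson into a light
pseudoscalar or vector meson. They are needed to extract $|V_{ub}|$, and
their ratios determine many of the observables with which rare decays such
as $B\to K^{(*)}\ell^+\ell^-$ test the Standard Model.

Charles {\em et al.}\/ found seven relations between these form factors in
the limit of large quark mass and large recoil \cite{Charles}. Beneke and
Feldmann computed the corrections of order $\alpha_s$ and proposed a
factorisation formula \cite{BF}, which was later derived in soft-collinear
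effective theory (SCET) \cite{BPS,BF03,LN}. The vertex corrections are now
known to two \cite{BBHL} and three loops \cite{Fael}, and spectator
scattering to order $\alpha_s^2$ \cite{BKY,HBLN,BY}. All of this concerns
the leading power. The corrections of order $\Lambda_{\rm QCD}/m_b$ are
either estimated with sum rules \cite{BSZ,Cui} or treated as free
parameters \cite{JMC}, because endpoint singularities obstruct their
factorisation (see Ref.~\cite{Bell26} for the present status of this
problem).

The work closest to ours is that of Beneke, Chapovsky, Diehl and Feldmann
\cite{BCDF}. They sorted the form factors by the large and small spinor
components of the two quark fields. They observed that the three matrix
elements with two small components vanish at tree level through order
$(\Lambda_{\rm QCD}/m_b)^{1/2}$ in the expansion of the current, and
concluded that no relation survives at order $\Lambda_{\rm QCD}/m_b$. The
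currents of order $(\Lambda_{\rm QCD}/m_b)^{1/2}$ were subsequently found
to contribute at leading power. The corresponding relations have since been
used as leading-power statements \cite{HBLN,Hill}.

In this paper we show that the three relations of Ref.~\cite{BCDF} do
survive at order $\Lambda_{\rm QCD}/m_b$, with a calculable correction.
The reason is that the soft part of the three matrix elements is suppressed
by {\em two}\/ powers of $1/m_b$, which is reminiscent of Luke's theorem at
zero recoil \cite{Luke}. The first power correction therefore comes from
hard spectator scattering alone, and we compute it. Hard loops reintroduce
soft terms of order $\alpha_s(m_b)\Lambda_{\rm QCD}/m_b$, which we do not
compute. We make no claim about the other four relations.

\section{Derivation and discussion of the protected relations}

We use the conventions of Ref.~\cite{BF}. Let $M$ and $m$ ($=m_P,m_V$) be
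the masses of the $B$ meson and the light meson, $q=p-p'$, and
$r^\mu=p^\mu+p'^\mu-(M^2-m^2)\,q^\mu/q^2$. With $\epsilon^{0123}=-1$,
\begin{align}
\langle P|\bar q\gamma^\mu b|\bar B\rangle
 &= f_+\,r^\mu+f_0\,\frac{M^2-m^2}{q^2}\,q^\mu,\qquad
\langle P|\bar q\sigma^{\mu\nu}q_\nu b|\bar B\rangle
 =\frac{if_T\,q^2}{M+m}\,r^\mu, \nonumber\\
\langle V|\bar q\gamma^\mu b|\bar B\rangle
 &=\frac{2iV}{M+m}\,\epsilon^{\mu\nu\rho\sigma}
   \varepsilon^*_\nu p'_\rho p_\sigma,\qquad
\langle V|\bar q\sigma^{\mu\nu}q_\nu b|\bar B\rangle
 =2T_1\epsilon^{\mu\nu\rho\sigma}\varepsilon^*_\nu p_\rho p'_\sigma,
 \nonumber\\
\langle V|\bar q\gamma^\mu\gamma_5 b|\bar B\rangle
 &=2mA_0\frac{\varepsilon^*\!\cdot q}{q^2}\,q^\mu
 +(M+m)A_1\Big[\varepsilon^{*\mu}
   -\frac{\varepsilon^*\!\cdot q}{q^2}\,q^\mu\Big]
 -A_2\frac{\varepsilon^*\!\cdot q}{M+m}\,r^\mu, \nonumber\\
\langle V|\bar q\,i\sigma^{\mu\nu}\gamma_5q_\nu b|\bar B\rangle
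 &=T_2\big[(M^2-m^2)\varepsilon^{*\mu}
   -\varepsilon^*\!\cdot q\,(p+p')^\mu\big]
 -T_3\frac{q^2\,\varepsilon^*\!\cdot q}{M^2-m^2}\,r^\mu.
\label{ffdef}
\end{align}
We write $p=Mv$ and $v=(n_++n_-)/2$, where $n_\pm^2=0$, $n_+\cdot n_-=2$,
and the light meson moves along $n_-$. It is a flavour non-singlet state
$q\bar q'$ of energy $E\sim M$. The expansion parameter is
$\lambda=\Lambda_{\rm QCD}/m_b$. We set $s=q^2/M^2$ and $x=1-s$, so that
$2E=xM$ up to terms of order $m^2$, and we abbreviate
\begin{equation}
\hat f_0=\frac{f_0}{x},\quad \hat f_T=\frac{Mf_T}{M+m},\quad
\hat V=\frac{MV}{M+m},\quad \hat A_1=\frac{M+m}{xM}A_1,\quad
\hat T_2=\frac{T_2}{x}.
\end{equation}

For a longitudinally polarised vector meson, the currents with $\bar q$
replaced by $-\bar q\gamma_5$ have the decomposition shown in the first
line of Eq.~(\ref{ffdef}). Inserting $\varepsilon^*\cdot q=M\pp/m$ and
$\varepsilon^*-(\varepsilon^*\cdot q)\,q/q^2=r\,(q\cdot p')/(2mM\pp)$, the
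corresponding form factors are
\begin{align}
f_+^\parallel&=\frac{(M+m)^2(M^2-m^2-q^2)A_1-4M^2\pp^2A_2}{4mM\pp\,(M+m)},
\qquad f_0^\parallel=\frac{2M\pp}{M^2-m^2}\,A_0, \nonumber\\
\hat f_T^\parallel&=
\frac{(M^2-m^2)(M^2+3m^2-q^2)T_2-4M^2\pp^2T_3}{4m\pp\,(M^2-m^2)}.
\label{long}
\end{align}
The $m^2$ terms must be kept here, since they are divided by $m$.

\subsection{Recapitulation: leading power}

To all orders in $\alpha_s$, and up to relative corrections of order
$\lambda$, one has \cite{BF,BY,BH}
\begin{equation}
\hat f_0=R_0f_++\Delta_0\star\Xi,\qquad
\hat f_T=R_Tf_++\Delta_T\star\Xi,\qquad
\hat A_1=\hat V,\qquad \hat T_2=T_1.
\label{LP}
\end{equation}
The first two equations also hold for the form factors (\ref{long}), with
the same coefficients. The seventh relation connects $T_1$ and $\hat V$.
The star denotes the convolution of a hard coefficient with the
factorisable spectator-scattering matrix element $\Xi$, see Eq.~(25) of
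Ref.~\cite{BY}. At first order in $\alpha_s$ \cite{BF}
\begin{align}
&R_0=1+\frac{\alpha_sC_F}{4\pi}\,[2-2L],\qquad
R_T=1+\frac{\alpha_sC_F}{4\pi}\Big[\ln\frac{m_b^2}{\nu^2}+2L\Big],\qquad
L=-\frac{x\ln x}{s}, \nonumber\\
&\Delta_0\star\Xi=sH,\qquad \Delta_T\star\Xi=-xH,\qquad
H=\frac{\pi\alpha_sC_F}{N_C}\,\frac{f_Bf_PM}{2E^2\lambda_B}\,
\langle\bar u^{-1}\rangle_P.
\label{LP1}
\end{align}
Here $\nu\sim m_b$ is the $\overline{\rm MS}$ scale of the QCD currents,
$\lambda_B^{-1}=\int d\omega\,\phi_+^B(\omega)/\omega$,
$\langle\bar u^{-1}\rangle_a=\int du\,\phi_a(u)/\bar u$, and $\bar u=1-u$
is the momentum fraction of the antiquark.

\subsection{Currents with two small components}

Following Ref.~\cite{BCDF}, we consider the QCD operators
\begin{equation}
O_\Gamma=\bar q\,\nm\,\Gamma\,(1-\slash v)\,b,\qquad
\Gamma=1,\ \gamma_5,\ \gamma_\perp^\rho\gamma_5.
\label{Odef}
\end{equation}
The factors $\nm$ and $1-\slash v$ select the small components of the light
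and the heavy quark. We denote the matrix elements for $P$, $V_\parallel$
and $V_\perp$ by $2EZ_P$, $2EZ_\parallel$ and
$2E\varepsilon^{*\rho}Z_\perp$, respectively.

Let $\Sigma=[\nm,\np]/4$, so that $\nm\slash v=1+\Sigma$ and
$O_1=\bar q\,(\nm-1-\Sigma)\,b$. Eq.~(\ref{ffdef}) and the divergence of
the vector current give
\begin{equation}
\langle\bar q\nm b\rangle=\frac{(M^2-m^2)f_0-2M\pp f_+}{n_+\cdot q},\quad
\langle\bar qb\rangle=\frac{(M^2-m^2)f_0}{\overline m_b-\overline m_q},
\quad \langle\bar q\,\Sigma\,b\rangle=-2\pp\hat f_T,
\end{equation}
with $\overline{\rm MS}$ quark masses at the scale $\nu$. For the
transverse case we use $\slash q\,(1-\Sigma)=(n_+\cdot q)\,\nm$ and the
fact that $\Sigma\gamma_\perp^\rho\gamma_5$ is again a transverse Dirac
matrix. The two terms of $O_\Gamma$ then follow from
\begin{align}
\langle\bar q\,\slash q\,(1-\Sigma)\gamma_\perp^\rho\gamma_5b\rangle
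&=\big[(M^2-m^2)\,T_2-2M\pp\,T_1\big]\,\varepsilon^{*\rho},\nonumber\\
\langle\bar q\,(1+\Sigma)\gamma_\perp^\rho\gamma_5b\rangle
&=\big[(M+m)A_1-2\pp\,\hat V\big]\,\varepsilon^{*\rho}.
\end{align}
Both $n_+\cdot q/M$ and $1-2M\pp/(M^2-m^2)$ equal $s\,[1+O(\lambda^2)]$.
Hence, with errors of order $\lambda^2$ that remain finite as $s\to0$,
\begin{align}
Z_P&=\hat f_T-\frac{M}{\overline m_b-\overline m_q}\,\hat f_0
 +\frac{\hat f_0-f_+}{s},\label{ZP}\\
Z_\perp&=\frac{\hat T_2-T_1}{s}-(\hat A_1-\hat V).\label{Zperp}
\end{align}
$Z_\parallel$ is given by Eq.~(\ref{ZP}) with the form factors (\ref{long})
and $\overline m_q\to-\overline m_q$. No dynamical approximation has been
made so far. It remains to determine the $Z_a$ through relative order
$\lambda$.

\subsection{Absence of soft contributions at order $1/m_b$}
\label{sec:counting}

In this subsection the light quarks are massless. We perform the hard
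matching at tree level, but treat all lower scales to all orders. The
momenta $(n_+\cdot k,k_\perp,n_-\cdot k)/m_b$ can be hard-collinear
$(1,\lambda^{1/2},\lambda)$, collinear $(1,\lambda,\lambda^2)$, soft
$(\lambda,\lambda,\lambda)$ or soft-collinear
$(\lambda,\lambda^{3/2},\lambda^2)$. As in the leading-power factorisation
proofs, we assume that this list of regions is complete. From those proofs
we take the method of counting and the following results
\cite{BF03,LN,BHN}.
\begin{itemize}
\item[(i)] Below the hard-collinear scale the soft and collinear sectors
communicate only through soft-collinear ``messenger'' particles. At a power
to which messengers do not contribute, the matrix element factorises into
distribution amplitudes, and there are no endpoint divergences.
\item[(ii)] Messenger gluons decouple from colour-singlet operators up to
power corrections.
\item[(iii)] The transfer of a quark between the two sectors costs a factor
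$\lambda^{3/2}$. Every further transfer costs at least a factor $\lambda$.
Operators in which a messenger field replaces a soft or collinear field are
suppressed relative to the original operator.
\end{itemize}
We measure every operator relative to $\bar\xi_ch$, where $\xi_c$ is the
large component of the collinear quark and $h$ the static field. By (iii)
the leading form factors are then of order $\lambda^{3/2}$, and we need all
terms through order $\lambda^{5/2}$.

We choose the gauge $n_+\cdot A_{hc}=0$, $n_-\cdot A_s=0$ for the
(hard-)collinear and soft gluons, so that all Wilson lines equal one.
Tree-level hard matching amounts to solving the Dirac equations
\cite{BCDF}. For a light quark with outgoing momentum $K$, and for
$b_v=e^{im_bv\cdot z}\,b=h-\nm\,g_s\slash A_{hc\perp}h/(2m_b)+\ldots$,
they give
\begin{align}
\bar q\,\nm&=-\frac{2}{n_+\cdot K}\,\bar\xi\,
 \big(\slash K_\perp+g_s\slash A_{hc\perp}+g_s\slash A_{s\perp}\big)+\ldots,
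\label{light}\\
(1-\slash v)\,b_v&=\frac{i\slash D\,b_v}{m_b}
 =\frac{1}{m_b}\big(g_s\slash A_{hc\perp}+i\slash D_s\big)\,h+\ldots.
\label{heavy}
\end{align}
We label each term in the expansion of a current by two integers. The
first, $d$, counts the hard-collinear objects besides $\bar\xi$: one unit
for each $\partial_\perp$ or $A_{hc\perp}$, and two for each
$n_-\cdot\partial$ or $n_-\cdot A_{hc}$. The second, $j$, counts explicit
soft gluon fields and derivatives on soft fields. (The $1/m_b$ terms of the
heavy quark lagrangian only raise $j$.) Each of the two factors
(\ref{light}) and (\ref{heavy}) vanishes when all these objects are set to
zero. Every term of $O_\Gamma$ therefore satisfies
\begin{equation}
d+j\geq2.
\label{dj}
\end{equation}

Next we integrate out the hard-collinear lines. They do not couple to $h$,
so their interactions are invariant under longitudinal boosts. We go to the
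frame in which the large momentum components of the soft and the collinear
partons are both of order $Q=(m_b\Lambda_{\rm QCD})^{1/2}$. There the
hard-collinear subgraph is a scattering amplitude with the single scale
$Q$, and ordinary twist counting applies. Let $N$ be the total twist of the
fields that emerge from it. Large quark components, transverse gluons and
transverse derivatives count one unit each, and small components count two.
Relative to a single field $\bar\xi_c$, the hard-collinear part of the
operator becomes $\Lambda_{\rm QCD}^{N-1}\,Q^{1+d-N}$. Multiplying by the
remaining factor $\Lambda_{\rm QCD}^j/m_b^{d+j}$, we find that the operator
is of order $\lambda^S$ with
\begin{equation}
S=j+\frac{d+N-1}{2}.
\label{S}
\end{equation}

Two properties of $S$ are needed. First, if no soft parton enters the
hard-collinear subgraph, the subgraph has no scale. The matching is then
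trivial and $N=1+d$. Otherwise there is at least one soft and one collinear
parton, and $N\geq2$. In both cases Eq.~(\ref{dj}) implies $S\geq3/2$.
Second, up to logarithms, the coefficient functions and the fields scale
with integer powers of $\lambda$ in the $B$ rest frame, except for soft
quarks, which scale as $\lambda^{3/2}$. Thus $S$ is an integer if the
number of light soft quark fields is even, and a half-integer if it is odd.

Suppose now that the collinear fields do not have the flavour of the light
meson, so that messenger quarks are required. If one quark is transferred,
the number of collinear quark fields is odd and the number of light soft
quark fields is even. Then $S\geq2$, and by (iii) the contribution is at
most of order $\lambda^{7/2}$. If several quarks are transferred, the same
bound follows from $S\geq3/2$.

Suppose instead that the collinear fields do have the flavour of the light
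meson. The operator then contains $\bar\xi_c$, $\xi_c'$ and $\bar q_s'$, so
that $N\geq3$ and $S\geq2$. The number of light soft quark fields is odd,
hence $S\geq5/2$. Equality means $2j+d+N=6$, which together with
Eq.~(\ref{dj}) leaves
\begin{equation}
(d,j,N)=(2,0,4),\quad(1,1,3),\quad(3,0,3).
\label{cases}
\end{equation}

Finally, the ellipsis in Eq.~(\ref{light}) includes a soft field
$\bar q_s$ in place of $\bar\xi$. For this term $d+j\geq1$, and the same
counting gives $S=j+(d+N+1)/2\geq3/2$. Contributions with messenger quarks
are bounded as before. Without them flavour conservation requires $N\geq4$,
so $S\geq3$ and hence $S\geq7/2$.

We conclude that the $Z_a$ begin at order $\lambda^{5/2}$, and that no
messenger contributes at this order. The operators (\ref{cases}) are
four-quark operators with at most one additional gluon or derivative.
By (i) and (ii),
\begin{equation}
Z_a\big|_{\rm no\ hard\ loops}
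=\frac{1}{m_b}\sum_{k,l}\Phi_B^{(k)}\otimes T_a^{(kl)}\otimes\Phi_a^{(l)}
+O(\lambda^{7/2}),
\label{fact}
\end{equation}
where the distribution amplitudes have twist 2 or 3, and at most one factor
in each term has twist 3. This is a statement about long-distance
sensitivity. Beyond lowest order the $B$ meson moments in Eq.~(\ref{fact})
also require ultraviolet subtractions, which we shall not need.

For a generic current Eq.~(\ref{dj}) does not hold. The terms with $d+j=1$
then have $S=1$ and produce soft contributions of order $\lambda^{5/2}$.
This is why the argument does not extend to the other four relations.

\section{Calculation of the corrections}

\subsection{Vertex corrections}

Hard loops generate operators with $d+j\leq1$, whose coefficients are of
order $\alpha_s(m_b)$. Their leading-power contribution follows by
inserting Eq.~(\ref{LP}) into Eqs.~(\ref{ZP}) and (\ref{Zperp}). It
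vanishes for $Z_\perp$. For $Z_P$ and $Z_\parallel$ it equals
$c_Af_++c_B\star\Xi$ with
\begin{equation}
c_A=R_T-\frac{m_b}{\overline m_b}R_0+\frac{R_0-1}{s},\qquad
c_B=\Delta_T+\Big(\frac1s-\frac{m_b}{\overline m_b}\Big)\Delta_0.
\label{cAB}
\end{equation}
The ratio of the pole mass to the $\overline{\rm MS}$ mass,
$m_b/\overline m_b=1+\frac{\alpha_sC_F}{4\pi}\,[4-3\ln(m_b^2/\nu^2)]
+\ldots$, is to be expanded to the same order as $R_{0,T}$ and
$\Delta_{0,T}$. All known higher-order results enter through
Eq.~(\ref{cAB}). Eq.~(\ref{LP1}) shows that $c_B\star\Xi$ starts at order
$\alpha_s^2$, and that
\begin{equation}
c_A=\frac{\alpha_sC_F}{4\pi}
\Big[4\ln\frac{m_b^2}{\nu^2}-6+4L+\frac{2(1-L)}{s}\Big]+O(\alpha_s^2).
\label{cA}
\end{equation}

The vertex diagram also provides a test of Sect.~\ref{sec:counting}. A term
linear in a small gluon mass $m_g$ would signal sensitivity to a soft
$1/m_b$ correction \cite{BBZ}. Let $y$ and $z$ be the Feynman parameters of
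the heavy and the light propagator. Between on-shell spinors, the numerator
for $O_1$ contains
\begin{equation}
\gamma^\alpha\big((1-z)\slash p'-y\slash p\big)\,\nm(1-\slash v)\,
\big((1-y)\slash p-z\slash p'+m_b\big)\gamma_\alpha\to-4m_b^2\,y\,(2y+xz),
\end{equation}
and, in $4-2\epsilon$ dimensions, the ultraviolet structure
$\gamma^\alpha\gamma^\beta\nm(1-\slash v)\gamma_\beta\gamma_\alpha
\to-16(1-\epsilon)$. The tree diagram vanishes, so wave function
renormalisation does not enter. After minimal subtraction,
\begin{equation}
c_A(m_g)=\frac{\alpha_sC_F}{4\pi}\bigg\{4+\int\limits_{y+z<1}\!dy\,dz\,
\bigg[8\ln\frac{m_b^2\Delta}{\nu^2}+\frac{4y(2y+xz)}{\Delta}\bigg]\bigg\},
\label{cAg}
\end{equation}
where $\Delta=y(y+xz)+(1-y-z)\varrho$ and $\varrho=m_g^2/m_b^2$. For
$\varrho=0$ this reproduces Eq.~(\ref{cA}). Writing
$\Delta=y(y+xz)(1+X)$, the gluon mass changes the integrand by
\begin{equation}
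8\ln(1+X)-4\,\frac{2y+xz}{y+xz}\,\frac{X}{1+X}.
\end{equation}
This lies between $0$ and $8\ln[1+\varrho/(xyz)]$, whose integral is of
order $\varrho\ln^2\varrho$. There is no linear term, as expected. By
contrast, the pole mass contains the term $-\alpha_sC_Fm_g/2$. The strict
leading-power relation, in which $M$ is identified with $m_b$ in
Eq.~(\ref{ZP}), therefore has a renormalon ambiguity of order $\lambda$.
Keeping $M/\overline m_b$ unexpanded removes it.

\subsection{Hard spectator interaction}

\subsubsection{General considerations}

We now evaluate Eq.~(\ref{fact}) at order $\alpha_s$ and call the result
$\delta_a$. At tree level the spectator line is attached to one of the two
factors (\ref{light}), (\ref{heavy}). The other factor then adds a unit to
$N$ or to $j$, so the case $(3,0,3)$ requires a loop. In the remaining two
cases of Eq.~(\ref{cases}) this unit is the only one available. We
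therefore need the exchanged gluon only in its leading approximation,
\begin{equation}
g_s{\cal A}_\perp^\mu=-\frac{g_s^2\,T^A}{2E\bar u\,\omega}\;
\bar q_s'\gamma_\perp^\mu T^A\xi_c',
\end{equation}
where $\omega=n_-\cdot l$ and $l$ is the spectator momentum. Inserting it
into either factor gives
\begin{align}
m_b\,O_\Gamma={}&\bar q_c\nm\,\Gamma\,g_s\slash{\cal A}_\perp h
-\frac{1}{E}\,\bar\xi_c\,g_s\slash{\cal A}_\perp\Gamma\,i\slash D_sh
\nonumber\\
&-\frac{1}{uE}\,\bar\xi_c\,g_s\slash A_{s\perp}\Gamma\,
 g_s\slash{\cal A}_\perp h
-\frac{1}{(1-\alpha_3)E}\,\bar\xi_c\,g_s\slash{\cal A}_\perp\Gamma\,
 g_s\slash A_{c\perp}h.
\label{four}
\end{align}
In the first term we have recombined $\slash K_\perp+g_s\slash A_{c\perp}$
into the small component of the collinear quark. In the last term the
quark, antiquark and gluon carry momentum fractions $\alpha_1$,
$\alpha_2=\bar u$ and $\alpha_3$. Matrix elements are obtained from
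\begin{equation}
\langle\bar q_c\,\Gamma'_\mu\,g_s{\cal A}_\perp^\mu h\rangle
=\frac{4\pi\alpha_sC_F}{N_C}\int\frac{du\,d\omega}{2E\bar u\,\omega}\;
\tr\big[M^a\,\Gamma'_\mu\,M^B\gamma_\perp^\mu\big].
\label{rule}
\end{equation}
In the second line of Eq.~(\ref{four}) the external gluon stands between
the two colour matrices, and $C_F$ is replaced by $-1/(2N_C)$.

The light meson projectors \cite{BF} have the twist-2 parts
\begin{equation}
M^P=\frac{if_PE}{4}\,\nm\gamma_5\,\phi_P,\qquad
M^\parallel=-\frac{if_VE}{4}\,\nm\,\phi_\parallel,\qquad
M^\perp=-\frac{if_\perp E}{4}\,\slash\varepsilon^*\nm\,\phi_\perp.
\label{tw2}
\end{equation}
Their twist-3 parts enter only through
\begin{equation}
M^P\nm=-\frac{if_P\mu_P}{4}\gamma_5\nm\tau_P,\quad
M^\parallel\nm=-\frac{if_\perp m_V}{4}\nm\tau_\parallel,\quad
M^\perp\nm=-\frac{if_Vm_V}{4}\slash\varepsilon^*\nm\tau_\perp,
\label{tw3}
\end{equation}
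with $\mu_P=m_P^2/(m_q+m_{q'})$. We take Eq.~(\ref{tw3}) as the definition
of $\tau_a(u)$, so that the tree-level result also holds for massive light
quarks. For massless quarks, in the standard notation \cite{BrF,BBKT},
\begin{equation}
\tau_P=\phi_p+\frac{\phi_\sigma'}{6},\qquad
\tau_\parallel=h_\parallel^{(t)}+\frac{h_\parallel^{(s)\prime}}{2},\qquad
\tau_\perp=g_\perp^{(v)}+\frac{g_\perp^{(a)\prime}}{4}.
\end{equation}
These functions involve the large component of the antiquark field, and so
they vanish at least linearly as $\bar u\to0$.

On the $B$ meson side only the component $\bar q_s'\nm\np/4$ of the
spectator field contributes. Parity and heavy quark spin symmetry then
allow one structure for each of the operators $\bar q_s'h$,
$\bar q_s'\,i\slash D_sh$ and $\bar q_s'\,g_sA_{s\perp}^\nu h$:
\begin{equation}
M^B=-\frac{if_BM}{8}(1+\slash v)\np\gamma_5\,\phi_+^B(\omega),\qquad
M^B_D=-\frac{if_BM}{8}(1-\slash v)\np\gamma_5\,\psi(\omega),
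\label{MB}
\end{equation}
and $M^{B\,\nu}_A\propto(1+\slash v)\np\gamma_5\gamma_\perp^\nu$. The
function $\psi$ is determined in Appendix~\ref{appa}. We need its moment
\begin{equation}
\Lambda_B\equiv\lambda_B\int\frac{d\omega}{\omega}\,\psi(\omega)
=\bar\Lambda+m_{q'}-2\lambda_B+2\lambda_B\int
\frac{d\omega_1d\omega_2}{\omega_1(\omega_1+\omega_2)}\,
\phi_3^B(\omega_1,\omega_2),
\label{LamB}
\end{equation}
where $\bar\Lambda=M-m_b$ and $\phi_3^B$ is the three-particle amplitude of
twist 3.

The third term of Eq.~(\ref{four}) vanishes for every $\Gamma$, because it
contains $\gamma_{\perp\mu}M^{B\,\nu}_A\gamma_\perp^\mu$ and
$\gamma_{\perp\mu}\gamma_\perp^\nu\gamma_\perp^\mu=0$. The other three are
evaluated with
\begin{equation}
\gamma_{\perp\mu}M^B\gamma_\perp^\mu
=-\frac{if_BM}{4}(1-\slash v)\np\gamma_5\,\phi_+^B,\qquad
\gamma_{\perp\mu}\gamma_\perp^\rho\gamma_\perp^\nu\gamma_\perp^\mu
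=2\gamma_\perp^\nu\gamma_\perp^\rho.
\label{ids}
\end{equation}
As a check of signs, Eqs.~(\ref{light}) and (\ref{rule}) give
$\langle P|\bar q\nm b|\bar B\rangle=2EH$ at leading power, in agreement
with Eq.~(\ref{LP1}).

\subsubsection{$B\to P$ form factors}

For $\Gamma=1$ the last term of Eq.~(\ref{four}) also contains
$\gamma_{\perp\mu}\gamma_\perp^\nu\gamma_\perp^\mu$ and vanishes. The first
two terms give
\begin{align}
\tr\big[M^P\nm\gamma_{\perp\mu}M^B\gamma_\perp^\mu\big]
&=-\frac{f_BM}{2}\,f_P\mu_P\,\tau_P\,\phi_+^B,\nonumber\\
-\frac1E\,\tr\big[M^P\gamma_{\perp\mu}M_D^B\gamma_\perp^\mu\big]
&=\frac{f_BM}{2}\,f_P\,\phi_P\,\psi.
\end{align}
We define
\begin{equation}
\kappa=\frac{\pi\alpha_sC_F}{N_C}\,\frac{f_BM}{2m_bE^2\lambda_B},\qquad
I_a=\int_0^1\frac{du}{\bar u}\,\tau_a(u),
\end{equation}
with $\alpha_s$ taken at the hard-collinear scale. Then
\begin{equation}
\delta_P=\kappa\,f_P\big[\Lambda_B\langle\bar u^{-1}\rangle_P
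-\mu_PI_P\big].
\label{dP}
\end{equation}
The second term is chirally enhanced, yet its convolution integral
converges. (A chirally enhanced matrix element of a related SCET operator
was considered for non-leptonic decays in Ref.~\cite{JRS}.)

\subsubsection{$B\to V$ form factors}

For $\Gamma=\gamma_5$ the last term of Eq.~(\ref{four}) vanishes for the
same reason. The first two traces are
$\frac12f_BMf_\perp m_V\tau_\parallel\phi_+^B$ and
$\frac12f_BMf_V\phi_\parallel\psi$, so that
\begin{equation}
\delta_\parallel=\kappa\,\big[f_V\Lambda_B
\langle\bar u^{-1}\rangle_\parallel+f_\perp m_VI_\parallel\big].
\label{dpar}
\end{equation}

For $\Gamma=\gamma_\perp^\rho\gamma_5$ it is the second term that vanishes,
since $\gamma_\perp^\mu M^\perp\gamma_{\perp\mu}=0$ at twist 2. The first
trace is $-\frac12f_BMf_Vm_V\tau_\perp\phi_+^B\,\varepsilon^{*\rho}$. In
the last term the second identity in Eq.~(\ref{ids}) moves the Dirac matrix
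of the collinear gluon next to $\bar\xi_c$. Only one chiral-even
three-particle amplitude therefore appears, which we define by
\begin{equation}
\langle V_\perp|\big[\bar\xi(t_1n_+)\,g_s\slash A_\perp(t_3n_+)\big]_\alpha
\,\xi'_\delta(t_2n_+)|0\rangle
=\frac{if_Vm_VE}{4}\,(\slash\varepsilon^*\nm)_{\delta\alpha}
\int{\cal D}\alpha\;e^{2iE\sum_i\alpha_it_i}\,\Phi(\alpha_i),
\end{equation}
with ${\cal D}\alpha=d\alpha_1d\alpha_2d\alpha_3\,\delta(1-\sum\alpha_i)$.
The trace is that of the first term with $\tau_\perp$ replaced by
$\Phi/(1-\alpha_3)$. Including the colour factor,
\begin{equation}
\delta_\perp=-\kappa\,f_Vm_V\bigg[I_\perp-\frac{1}{N_C^2-1}
\int{\cal D}\alpha\,\frac{\Phi(\alpha_i)}{\alpha_2(1-\alpha_3)}\bigg].
\label{dperp}
\end{equation}
The product $\alpha_3\Phi$ is a linear combination of the amplitudes
${\cal V}$ and ${\cal A}$ of Ref.~\cite{BBKT}. Their conformal expansion
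gives $\Phi\propto\alpha_1\alpha_2\alpha_3$ at the endpoints, so this
integral converges as well.

When three-particle amplitudes and quark masses are neglected, the
equations of motion give \cite{BF} $\tau_P=2\bar u$,
$\tau_\parallel=-2\bar u\,[\int_0^udv\,\phi_\perp/\bar v
-\int_u^1dv\,\phi_\perp/v]$ and
$\tau_\perp=\int_u^1dv\,\phi_\parallel/v$. The moments then reduce to
\begin{equation}
I_P=2,\qquad I_\parallel=0,\qquad
I_\perp=-\int_0^1du\,\phi_\parallel(u)\,\frac{\ln\bar u}{u},
\label{WW}
\end{equation}
and $I_\perp=3/2$ for the asymptotic distribution amplitude.

\subsection{Summary of the form factor relations}

Collecting the results, we obtain
\begin{align}
\hat f_T&=\frac{f_+-f_0}{s}
+\Big(\frac{M}{\overline m_b-\overline m_q}-1\Big)\frac{f_0}{x}
+c_Af_++c_B\star\Xi+\delta_P,
\label{main1}\\
\hat f_T^\parallel&=\frac{f_+^\parallel-f_0^\parallel}{s}
+\Big(\frac{M}{\overline m_b+\overline m_q}-1\Big)\frac{f_0^\parallel}{x}
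+c_Af_+^\parallel+c_B\star\Xi^\parallel+\delta_\parallel,
\label{main2}\\
\frac{\hat T_2-T_1}{s}&=\hat A_1-\hat V+\delta_\perp,
\label{main3}
\end{align}
with $c_{A,B}$ from Eq.~(\ref{cAB}) and $\delta_a$ from Eqs.~(\ref{dP}),
(\ref{dpar}) and (\ref{dperp}). These three equations are our main result.
Relative to a leading-power form factor, the omitted terms are of order
$\alpha_s(m_b)\lambda$ and $\lambda^2$. In addition there are radiative
corrections to $\delta_a$, which are calculable according to
Eq.~(\ref{fact}).

If the soft form factor is counted as being of the same order as $H$, the
equations contain the complete $1/m_b$ correction at leading order in
$\alpha_s$. If it is counted as $O(\alpha_s^0)$, as in Ref.~\cite{BF}, they
contain the complete $1/m_b$ correction at order $\alpha_s^0$, and the
spectator-scattering part of the one at order $\alpha_s$.

Eq.~(\ref{main3}) concerns the two relations that receive no radiative
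correction at leading power. Each of them is violated at order $\lambda$ by
a soft term, but the two violations determine each other.

Two further tests of Eq.~(\ref{main1}) are given in Appendix~\ref{appb}. In
the light-cone sum rules the soft $1/m_b$ terms cancel between two- and
three-particle amplitudes, separately at twist 3 and twist 4. For
non-relativistic bound states the unexpanded QCD diagrams reproduce
$\delta_P$.

\section{Numerical analysis}

To indicate the size of the new terms we evaluate them at $q^2=0$ for the
pion and the $\rho$ meson. For ease of comparison we keep the input of
Ref.~\cite{BF}: $\alpha_s=0.34$ at the hard-collinear scale,
$\{f_B,f_\pi,f_\rho\}=\{180,131,198\}\,$MeV,
$\langle\bar u^{-1}\rangle_\pi=3$,
$\langle\bar u^{-1}\rangle_\parallel=3.48$, and
$\{f_+,V,A_0\}=\{0.305,0.338,0.372\}$. We add $m_b=4.8\,$GeV,
$\bar\Lambda=0.48\,$GeV and $\mu_\pi=2.0\,$GeV, neglect three-particle
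amplitudes, and use Eq.~(\ref{WW}) with $I_\perp=3/2$. The result is shown
in Table~\ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|ccc}
$\lambda_B$ [GeV] & $\delta_P/f_+$ & $\delta_\parallel/A_0$
& $\delta_\perp/\hat V$\\ \hline
0.2 & $-5.4\%$ & $+0.5\%$ & $-2.6\%$\\
0.3 & $-4.2\%$ & $-0.5\%$ & $-1.8\%$\\
0.5 & $-3.2\%$ & $-1.3\%$ & $-1.1\%$
\end{tabular}
\end{center}
\caption{\label{tab}\small Factorisable power corrections at $q^2=0$.}
\end{table}

For comparison, the one-loop vertex term at $\nu=m_b$ is
$c_A=-\alpha_sC_F/(4\pi)=-2.3\%$ for $\alpha_s(m_b)=0.22$. For the pion the
factorisable power correction is the larger of the two. The mass term in
Eqs.~(\ref{main1}) and (\ref{main2}) contains a further power correction
$\bar\Lambda/m_b\approx10\%$.

The entries of the table are not an estimate of the remaining error. At the
physical $b$ quark mass the terms of order $\lambda^2$ may be as large as
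the $\delta_a$, or larger, and they grow as the recoil decreases. A
quantitative test with lattice form factors should include the higher
orders in Eq.~(\ref{cAB}) and the correlations between the form factors.
It is beyond the scope of this paper.

\section{Application to the transverse asymmetry in
$B\to V\ell^+\ell^-$}

The asymmetry
$A_T^{(2)}=(|A_\perp|^2-|A_\parallel|^2)/(|A_\perp|^2+|A_\parallel|^2)$
vanishes in the Standard Model at leading power and is a probe of
right-handed currents \cite{KM}. Its power correction depends on the two
differences $\hat A_1-\hat V$ and $\hat T_2-T_1$. The second is known to
carry a factor $q^2$, but otherwise the two are parametrised independently
in Ref.~\cite{JMC}. Eq.~(\ref{main3}) removes one of these functions.

Up to a common factor, the operators ${\cal O}_{7,9,10}$ contribute
\begin{equation}
A_\perp^{L,R}=(C_9\mp C_{10})\,\hat V+\frac{2m_b}{sM}\,C_7T_1,\qquad
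-A_\parallel^{L,R}=(C_9\mp C_{10})\,\hat A_1+\frac{2m_b}{sM}\,C_7\hat T_2
\end{equation}
to the amplitudes for left- and right-handed leptons. Let
${\cal C}=C_9+2m_bC_7T_1/(sM\hat V)$ and ${\cal C}'=C_9+2m_bC_7/M$. By
Eq.~(\ref{main3}) the helicity-suppressed amplitude is
\begin{equation}
-(A_\parallel+A_\perp)^{L,R}=({\cal C}'\mp C_{10})(\hat A_1-\hat V)
+\frac{2m_b}{M}\,C_7\,\delta_\perp.
\end{equation}
For real Wilson coefficients, and to first order in $\lambda$, this gives
\begin{equation}
A_T^{(2)}=-\frac{1}{{\cal C}^2+C_{10}^2}
\bigg[({\cal C}{\cal C}'+C_{10}^2)\,\frac{\hat A_1-\hat V}{\hat V}
+\frac{2m_b}{M}\,{\cal C}\,C_7\,\frac{\delta_\perp}{\hat V}\bigg].
\label{AT}
\end{equation}
The only power-suppressed soft quantity left is $\hat A_1/\hat V-1$. It
involves vector and axial currents alone, and for the $\rho$ meson it is
measurable in $B\to\rho\ell\nu$. Eq.~(\ref{AT}) does not include the
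non-local matrix elements of the four-quark and chromomagnetic operators,
which have power corrections of their own.

\section{Conclusion}

We have extended three of the large-recoil form factor relations to first
order in $1/m_b$. They correspond to currents that contain the small
components of both quark fields. Without hard loops, the soft contribution
to such a current is of second order, and its first-order term factorises.
This conclusion rests on the same mode analysis as the leading-power
factorisation formula. We computed the factorisable term at order
$\alpha_s$ and found convergent integrals in all three channels. The
resulting relations, Eqs.~(\ref{main1})--(\ref{main3}), fix three of the
four tensor form factors in terms of vector and axial form factors and
moments of distribution amplitudes.

Two problems remain open. The soft terms of order
$\alpha_s(m_b)\Lambda_{\rm QCD}/m_b$ require new non-perturbative input.
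The ratio $T_1/V$, which locates the zero of the forward-backward
asymmetry, is not among the protected quantities.

\begin{appendix}

\section{The subleading $B$ meson projection}
\label{appa}

We work in the gauge $n_-\cdot A_s=0$ and set $z=tn_-$. The two-particle
amplitudes are given by
\begin{equation}
\langle0|\bar q'(z)\big\{\nm\gamma_5,\ \np\gamma_5,\
\nm\gamma_5\,i\slash D\big\}h(0)|\bar B\rangle
=if_BM\int d\omega\,e^{-i\omega t}\,\big\{\phi_+^B,\ \phi_-^B,\ \psi\big\},
\end{equation}
and we define the three-particle amplitude by
\begin{equation}
\langle0|\bar q'(t_1n_-)\,g_s\slash A_\perp(t_2n_-)\,\nm\gamma_5h(0)
|\bar B\rangle=if_BM\int d\omega_1d\omega_2\,
e^{-i\omega_1t_1-i\omega_2t_2}\,\frac{2\phi_3^B}{\omega_2}.
\end{equation}
We split $\slash D$ into its light-cone components. The term with $\nm$
drops out. In the term with $\np$ we use
$\frac12\nm\gamma_5\np h=\nm\gamma_5h$. Since the total residual momentum
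is $\bar\Lambda v$, this term contributes $(\bar\Lambda-\omega)\,\phi_+^B$
to $\psi$. In the transverse term we integrate by parts and apply the Dirac
equation of the spectator. Inside the matrix element this gives
\begin{align}
\bar q'(z)\,\nm\gamma_5\,i\slash D_\perp h(0)={}&
\bar q'(z)\Big[\frac12\,in_-\!\cdot\!\overleftarrow\partial\,\np+m_{q'}\Big]
\nm\gamma_5h(0)\nonumber\\
&+\bar q'(z)\big[g_s\slash A_\perp(0)-g_s\slash A_\perp(z)\big]
\nm\gamma_5h(0).
\end{align}
With $\np\nm\gamma_5h=-2\np\gamma_5h$ we arrive at
\begin{equation}
\psi=(\bar\Lambda+m_{q'}-\omega)\,\phi_+^B-\omega\,\phi_-^B
+\int d\omega_1d\omega_2\,\frac{2\phi_3^B}{\omega_2}
\big[\delta(\omega-\omega_1)-\delta(\omega-\omega_1-\omega_2)\big].
\end{equation}
All terms vanish linearly as $\omega\to0$, since $\phi_+^B\sim\omega$,
$\phi_-^B\sim1$ and $\phi_3^B\sim\omega_1\omega_2^2$. At lowest order
$\int d\omega\,\phi_\pm^B=1$, and Eq.~(\ref{LamB}) follows.

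The same combination of moments is known from the $1/m_b$ correction to
$B\to\gamma\ell\nu$ \cite{BBJW}. For $m_{q'}=0$ the first moments
$4\bar\Lambda/3$ and $2\bar\Lambda/3$ of $\phi_\pm^B$ \cite{GN} give
$\int d\omega\,\psi=-\bar\Lambda$. This is the value required by the
current correction $-\bar\Lambda/(2m_b)$ to $f_B$.

\section{Comparison with sum rules and bound states}
\label{appb}

\subsection{Light-cone sum rules}

At order $\alpha_s^0$ the light-cone sum rules model the soft contribution
and retain the dependence on $m_b$. According to Sect.~\ref{sec:counting}
they should give $Z_P/f_+=O(\lambda^2)$. We use the correlation functions
$F$, $\widetilde F$ and $F^T$ in Eqs.~(2.4)--(2.6) of Ref.~\cite{DKMMO}.
Their $B$ meson residues are proportional to $2f_+$, $f_++f_-$ and
$2\hat f_T/M$, where $f_-=(f_0-f_+)/s$. Hence $2m_bZ_P/M$ corresponds to
\begin{equation}
m_bF^T-F+2\,\frac{m_b/M-s}{x}\,\widetilde F.
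\label{comb}
\end{equation}

Let $D=m_b^2-(q+up')^2$. Using $(u/D)'=(m_b^2-q^2)/D^2$ and
$(1/D)'=2q\cdot p'/D^2$, each correlation function can be brought into the
form $m_b^2f_\pi\int du\,W(u)/D$. In the heavy quark limit the duality
interval restricts $\bar u$ to be of order $\lambda$. There $W$ is of order
$\lambda$ for $F$, and of order $\lambda^2$ for $\widetilde F$. (Thus
$f_++f_-$ does have a soft term of relative order $\lambda$.) We may
therefore replace the coefficient of $\widetilde F$ in Eq.~(\ref{comb}) by
2, and we must show that the resulting $W$ is of order $\lambda^3$.

The twist-2 terms cancel identically. In the notation of
Ref.~\cite{DKMMO}, and with $\eta_3=f_{3\pi}/(f_\pi\mu_\pi)$, the rest is
\begin{align}
W={}&\frac{\mu_\pi}{m_b}\Big[(2-u)\,\tau_P-\frac{\phi_\sigma}{3}
+2\eta_3K_3'\Big]\nonumber\\
&+\frac{u}{m_b^2-q^2}\,\frac{d}{du}\Big[\frac{\phi_{4\pi}}{4}
+(2-u)\int_0^udv\,\psi_{4\pi}-K_4\Big],
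\label{W}
\end{align}
where
\begin{equation}
\{K_3,K_4\}=\int_0^1dv\,v\int{\cal D}\alpha\;
\delta(u-\alpha_1-v\alpha_3)\,
\big\{\Phi_{3\pi},\ 2\Phi_{4\pi}-4\widetilde\Psi_{4\pi}\big\}.
\end{equation}
The conformal expansions at twist 3 read \cite{BrF}
\begin{align}
&\phi_p=1+30\eta_3C_2^{1/2}-3\eta_3\omega_3C_4^{1/2},\qquad
\phi_\sigma=6u\bar u\,\big[1+\eta_3(5-\omega_3/2)\,C_2^{3/2}\big],
\nonumber\\
&\Phi_{3\pi}=360\,\alpha_1\alpha_2\alpha_3^2\,
\big[1+\omega_3(7\alpha_3-3)/2\big],
\end{align}
with Gegenbauer polynomials of argument $2u-1$. Up to terms of order
$\bar u^2$ they give
\begin{align}
&\tau_P=\bar u\,(2+180\eta_3+24\eta_3\omega_3),\qquad
\phi_\sigma/3=\bar u\,(2+60\eta_3-6\eta_3\omega_3),\nonumber\\
&2\eta_3K_3'=-\bar u\,(120\eta_3+30\eta_3\omega_3).
\end{align}
The first bracket in Eq.~(\ref{W}) is therefore of order $\bar u^2$.

At twist 4 one has $\phi_{4\pi}=O(\bar u^2)$,
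$\Phi_{4\pi}\propto\alpha_2$,
$\psi_{4\pi}=\frac{20}{3}\delta_\pi^2C_2^{1/2}$ and
$\widetilde\Psi_{4\pi}=30\delta_\pi^2\alpha_3^2(1-\alpha_3)
[\frac13+2\epsilon_\pi(1-2\alpha_3)]$. To first order in $\bar u$,
\begin{equation}
\int_0^udv\,\psi_{4\pi}=-\frac{20}{3}\,\delta_\pi^2\,\bar u,\qquad
K_4=-4\bar u\int_0^1\frac{d\alpha_3}{\alpha_3}\,
\widetilde\Psi_{4\pi}\Big|_{\alpha_2=0}
=-\frac{20}{3}\,\delta_\pi^2\,\bar u.
\end{equation}
The second bracket is thus of order $\bar u^2$ as well. Both lines of
Eq.~(\ref{W}) are of order $\lambda^3$, as required.

\subsection{Non-relativistic bound states}

Let $M=m_b+m_{q'}$, $m_P=m_q+m_{q'}$, $p'=m_Pv'$ and $w=v\cdot v'$. The
projectors are $M^B=-\frac i4f_BM(1+\slash v)\gamma_5$ and
$M^P=\frac i4f_Pm_P(\slash v'-1)\gamma_5$. Without any expansion, the two
gluon-exchange diagrams in Feynman gauge sum to
\begin{equation}
\langle P|\bar q\,\Gamma\,b|\bar B\rangle=\frac{{\cal N}Mm_P}{2}\,
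\tr\,\Gamma\Big\{(1+\slash v)(1+\slash v')+m_{q'}(w-2)
\Big[\frac{1+\slash v'}{M}+\frac{1+\slash v}{m_P}\Big]\Big\},
\end{equation}
where ${\cal N}=\pi\alpha_sC_Ff_Bf_P/[2N_Cm_{q'}^3(w-1)^2]$. It follows
that
\begin{equation}
f_+={\cal N}\,[M+m_P+2m_{q'}(w-2)],\qquad f_-={\cal N}\,(m_P-M),\qquad
\hat f_T={\cal N}M,
\end{equation}
where $f_0=f_++q^2f_-/(M^2-m_P^2)$. For $m_q=m_{q'}$ the ratio $f_-/f_+$
agrees with Ref.~\cite{QS}.

Now let $m_P\ll M$ at fixed $\bar u=m_{q'}/m_P$. At leading power
$\hat f_0={\cal N}M(1+\bar u)$ and $H=\bar u\,{\cal N}M$. Eq.~(\ref{ZP})
becomes
\begin{equation}
Z_P={\cal N}m_P-\frac{m_P}{M}\,\hat f_0=-\frac{m_P}{M}\,H
\end{equation}
to first order. On the other hand, for these states
$\bar\Lambda=\lambda_B=m_{q'}$ and $\phi_3^B=0$, so that $\Lambda_B=0$,
while $\mu_P=m_P$ and $\tau_P=\phi_P$. Eq.~(\ref{dP}) then gives
$\delta_P=-Hm_P/m_b$, in agreement with the direct calculation.

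\end{appendix}

\end{document}
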